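# The light-speed limit at cosmic event horizons without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a homogeneous and isotropic universe that expands forever, the relative velocity of two galaxies, defined by parallel transport along a light ray, reaches the speed of light at the cosmic event horizon. This article determines what becomes of that statement without symmetry. In every globally hyperbolic spacetime, an observer of infinite lifetime obeys an exact catch-up law. It forces the radial velocity relative to a horizon-crossing source towards the speed of light, outside a set of times of finite total duration. If the distance $l$ between neighbouring galaxies satisfies $\ddot l\le H\dot l$, there are no exceptional times. The redshift then obeys the sharp bound $1+z\ge(1-e^{-H\delta})^{-1}$, where $\delta$ is the proper time the source has left before the horizon. Without such a condition, the limit can fail even for freely falling galaxies and matter obeying the dominant and strong energy conditions. More precisely, a smooth function $z(t)$ is the redshift history of a horizon crossing in some spacetime obeying the dominant energy condition if and only if $\int^\infty \mathrm dt/(1+z)$ is finite.

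## 1. Introduction

An observer's event horizon separates the events that the observer will eventually see from those that stay hidden forever. The standard examples are Friedmann-Lemaître-Robertson-Walker (FLRW) universes with accelerated expansion (Rindler 1956). It is natural to picture such a horizon as the outcome of a race: we recede from a distant galaxy so quickly that its light cannot catch up with us.

For the recession speeds of the Hubble-Lemaître law, this picture is wrong (Davis & Lineweaver 2004). Pössel (2020) showed that it can be rescued by comparing four-velocities through parallel transport along the light ray (Synge 1960; Narlikar 1994; Bolós 2007; Bunn & Hogg 2009). For Hubble-flow galaxies in a forever-expanding FLRW universe, the resulting radial velocity tends to the speed of light at the event horizon. Pössel (2024) noted the same limit for uniformly accelerated observers and for static observers in Schwarzschild spacetime. Emtsova & Toporensky (2020) have compared definitions of velocity in spherical symmetry.

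These horizon results rest on explicit redshift formulae that symmetry provides. In a general universe there is no scale factor, relative motion need not be radial, and gravitational lensing produces caustics and multiple images. The aim of this article is to settle the general case. With the speed of light set to 1, the results are as follows.

1. The catch-up picture becomes an exact integral law in every globally hyperbolic spacetime. At a horizon crossing, the radial velocity $v_R$ tends to 1 outside a set of finite observer time.
2. For a freely falling Hubble flow with $\ddot l\le H\dot l$, there is a sharp pointwise bound, which implies $1-v_R\le 2H^2\delta^2$. Shear, vorticity and lensing are allowed.
3. The integral law is the only general restriction on smooth redshift histories. Every history it permits occurs for a freely falling source and observer, with matter obeying the dominant energy condition. The pointwise limit can even be destroyed by altering a $\Lambda$CDM universe in an arbitrarily thin tube.

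Section 2 collects the necessary facts about the arrival of light, and section 3 relates arrival times to relative motion. The three results are derived in sections 4, 5 and 6, and discussed in section 7. The appendix contains the curvature calculation for section 6.

## 2. Basics of light arrival

I use units in which the speed of light and Newton's constant equal 1, signature $(-,+,+,+)$, and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The spacetime $(M,g)$ is smooth and globally hyperbolic. We will need the following standard facts (Hawking & Ellis 1973, chapters 4 and 6).

- The chronological sets $I^\pm(p)$ are open, the causal sets $J^\pm(p)$ are closed, and each $J^+(p)\cap J^-(q)$ is compact.
- Causal curves between two given events have bounded length.
- A future-inextendible causal curve eventually leaves every compact set for good.
- A causal curve that is not a null geodesic can be deformed into a timelike curve with the same endpoints.

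The *observer* is a smooth future-directed timelike curve $\gamma(t)$ whose proper time runs over $0\le t<\infty$. It may be accelerated. Having infinite length, it has no future endpoint. The *visible region* is $P=I^-(\gamma)$, and the *event horizon* is $\partial P$. We work in the open set
$$W=P\setminus\big(J^-(\gamma(0))\cup\gamma\big),$$
which coincides with $P$ near the horizon.

For $q\in W$, define the arrival time
$$T(q)=\min\{t: q\in J^-(\gamma(t))\}.$$
We have $T(q)<t$ exactly when $q\in I^-(\gamma(t))$, and $T(q)\le t$ exactly when $q\in J^-(\gamma(t))$. Hence $T$ is continuous. It increases strictly along future-directed timelike curves. Every causal curve from $q$ to $\gamma(T(q))$ is a null geodesic, which I call a *first ray*. An event can have several first rays, and $T$ need not be differentiable.

When affinely parametrised on $[0,1]$, the first rays starting in a compact subset of $W$ form a compact family. To see this, take first rays from events $q_j\to q\in W$. Normalise their initial tangents with an auxiliary Riemannian metric, and pass to a subsequence on which these converge. For large $j$, the rays lie in the compact set $J^+(q^-)\cap J^-(\gamma(T(q)+1))$, where $q^-\in I^-(q)$ is fixed. The limiting geodesic leaves this set at a finite parameter value, and so do all nearby geodesics. The affine lengths of the rays are therefore bounded by that value. A further subsequence converges to a null geodesic from $q$ to $\gamma(T(q))$, which is non-constant because $q\notin\gamma$.

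## 3. Relative motion and arrival times

A *source* is a smooth future-directed timelike curve $\sigma(s)$, parametrised by proper time. Let $c(\lambda)$, $0\le\lambda\le1$, be a first ray from $\sigma(s)\in W$, with tangent $L$. Write $u_e$ and $u_o$ for the four-velocities at emission and observation. The two frequencies and the redshift factor are
$$\omega_e=-g(L,u_e),\qquad \omega_o=-g(L,u_o),\qquad k\equiv1+z=\omega_e/\omega_o .$$

As Pössel (2020) stresses, the race is run from the point of view of the source. We therefore parallel-transport $u_o$ back along the ray and write the result as $\Gamma(u_e+V)$, with $V\perp u_e$. The relative speed is $v=|V|$, and $\Gamma=(1-v^2)^{-1/2}$. At emission, $L=\omega_e(u_e+n)$ for a unit vector $n\perp u_e$. The *radial velocity* $v_R=g(V,n)$ is the rate at which the observer flees in the direction of the light. Since parallel transport preserves scalar products,
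$$\frac1k=\Gamma\,(1-v_R).\tag{1}$$
Using $\Gamma\ge(1-v_R^2)^{-1/2}$, we obtain
$$1>v\ge v_R\ge\frac{k^2-1}{k^2+1}.\tag{2}$$
The last inequality is an equality for purely radial motion. In that case $v_R$ is the velocity used by Pössel.

Next, consider the arrival time $f(s)=T(\sigma(s))$. For a smooth family of rays, the relation $f'=k$ is classical (Synge 1960). We need a version that survives caustics and also controls $f''$. It can be obtained from the second-variation construction used in the singularity theorems (Hawking & Ellis 1973, section 4.5).

Let $J$ be any smooth vector field along $c$ with
$$J(0)=u_e,\qquad J(1)=k\,u_o,\qquad g(J,L)\equiv-\omega_e.\tag{3}$$
With a prime on a vector field denoting $\nabla_L$, and $\dot u_e,\dot u_o$ the four-accelerations, set
$$F=g(J',J')-g(R(J,L)L,J),$$
$$Q[J]=\frac1{\omega_o}\left[\int_0^1F\,\mathrm d\lambda+k^2g(\dot u_o,L)-g(\dot u_e,L)\right].\tag{4}$$
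Fix a number $Q>Q[J]$, and let $\kappa=\omega_o(Q-Q[J])>0$. Choose a vector field $A$ along $c$ such that
$$A(0)=\dot u_e,\qquad A(1)=k^2\dot u_o+Q\,u_o,\qquad \frac{\mathrm d}{\mathrm d\lambda}g(A,L)=-F-\kappa .$$
By (4), the last condition is compatible with the first two.

Now consider the curves $c_\zeta(\lambda)=\exp_{c(\lambda)}(\zeta J+\tfrac12\zeta^2A)$. Up to errors of order $\zeta^3$, they start at $\sigma(s+\zeta)$ and end at $\gamma(f(s)+k\zeta+\tfrac12Q\zeta^2)$. A smooth correction of order $\zeta^3$, made in coordinate charts near the two ends, removes these errors. Uniformly in $\lambda$,
$$g(\partial_\lambda c_\zeta,\partial_\lambda c_\zeta)=2\zeta\,g(J',L)+\zeta^2\,[F+g(A',L)]+O(\zeta^3)=-\kappa\zeta^2+O(\zeta^3).$$
The curves are thus future-directed and timelike for small $\zeta\neq0$. Consequently, for every first ray and every $Q>Q[J]$,
$$f(s+\zeta)\le f(s)+k\zeta+\tfrac12Q\zeta^2\qquad\text{for all sufficiently small }|\zeta|.\tag{5}$$

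To exploit (5), we use a standard support-function argument (cf. Andersson, Galloway & Howard 1998). Suppose that at each interior point of an interval, and for each $\epsilon>0$, a continuous function is touched from above by a smooth function whose second derivative there is at most $\epsilon$. Then the function is concave. Otherwise it would dip below a chord over some $[s_1,s_2]$. Subtracting the chord and adding $\epsilon(s-s_1)(s_2-s)$, with $\epsilon$ small, would leave an interior minimum. That minimum would be touched from above by a function with negative second derivative, which is impossible.

Take for $J$ the linear interpolation between $u_e$ and $ku_o$ in a parallel frame. It satisfies (3). By the compactness shown in section 2, $Q[J]$, $k$ and $1/k$ are locally bounded. Hence $f(s)-Cs^2$ is locally concave for a suitable constant $C$. In particular, $f$ is locally Lipschitz, and differentiable outside a countable set. Wherever it is differentiable, (5) with both signs of $\zeta$ gives
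$$f'(s)=k\quad\text{for every first ray from }\sigma(s).\tag{6}$$
Since $1/k$ is locally bounded, the inverse function $s(t)$ is locally Lipschitz as well.

## 4. The catch-up law

Let $\sigma$ be a future-inextendible source that does not meet $\gamma$, with $\sigma(s_0)\in W$. It is visible for $s_0\le s<s_H$, where $s_H=\sup\{s:\sigma(s)\in P\}$. The source *crosses the horizon* if it leaves $P$. In that case $s_H$ is finite and $\sigma(s_H)\in\partial P$.

In every case, $f(s)\to\infty$ as $s\to s_H$. For if $f\le t_1$, the visible part of $\sigma$ lies in the compact set $J^+(\sigma(s_0))\cap J^-(\gamma(t_1))$. By inextendibility, $\sigma$ continues past $s_H$. The event $\sigma(s_H)$ then lies in $J^-(\gamma(t_1))$, hence in the open set $P$, which contradicts the definition of $s_H$.

Let $\delta(t)=s_H-s(t)$ be the part of the source's history that has yet to be seen at time $t$. Integrating (6) and using (1), we find
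$$\delta(t)=\int_t^\infty\frac{\mathrm dt'}{1+z}=\int_t^\infty(1-v_R)\,\Gamma\,\mathrm dt'.\tag{7}$$
This is the catch-up picture in exact form. In the transported frame of the source, an interval $\mathrm dt'$ on the observer's clock lasts $\Gamma\,\mathrm dt'$, and light gains ground at the rate $1-v_R$. A signal sent a proper time $\Delta$ after the one now arriving starts with the handicap $\Delta$. It arrives if and only if the total ground gained exceeds that handicap.

Now suppose that the source crosses the horizon. Put $t_0=f(s_0)$ and $\delta_0=s_H-s_0$. For any positive measurable function $K$ on $(0,\delta_0]$, the substitution $\mathrm dt=k\,\mathrm ds$ gives
$$\big|\{t\ge t_0:\ k<K(\delta(t))\}\big|\le\int_0^{\delta_0}K(\delta)\,\mathrm d\delta,\tag{8}$$
where the bars denote total duration. By (2), $v_R<v_*$ implies $k<\sqrt{(1+v_*)/(1-v_*)}$, so a constant $K$ bounds the time spent below any given velocity $v_*<1$. The choice $K\propto\delta^{-p}$, with $0<p<1$, shows that $1-v_R\le2/k^2=O(\delta^{2p})$ outside a set of finite duration.

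The same argument locates the horizon. Use any smooth unit timelike vector field as the source velocity at each event. Near an event of $W$, compactness keeps $v$ bounded away from 1. An event of $\partial P$, on the other hand, has its chronological past in $P$. The flow line through it therefore crosses the horizon there, and (8) applies.

**Result 1.** *In every globally hyperbolic spacetime, for every observer of infinite lifetime and every source as above, the catch-up law (7) holds. If the source crosses the horizon, the total observer time during which $v_R<v_*$ is at most*
$$\delta_0\sqrt{\frac{1+v_*}{1-v_*}}\qquad(-1<v_*<1).$$
*For each $0<p<1$, we have $1-v_R=O(\delta^{2p})$ outside a set of finite observer time. For any smooth field of source velocities, an event of $W\cup\partial P$ lies on the horizon if and only if $\limsup v_R=1$ as it is approached within $W$.*

The comparison of a finite with an infinite proper time that underlies (7) is an old idea. Hawking & Ellis (1973, section 5.2) use it for de Sitter space, and Earman & Norton (1993) use it in reverse to obtain divergent blueshifts in Malament-Hogarth spacetimes. It does not show that $v_R$ has a limit. The next two sections address that question.

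## 5. Horizons of an inhomogeneous Hubble flow

Let the galaxies follow a smooth future-directed unit timelike vector field $U$ with $\nabla_UU=0$, and let the observer be one of them. No symmetry or field equation is assumed.

Two neighbouring galaxies are joined by a connecting vector $\xi\perp U$, which satisfies $\dot\xi=\nabla_\xi U$ and $\ddot\xi=-R(\xi,U)U$. Dots denote proper-time derivatives along the flow. With $l=|\xi|$ and $n=\xi/l$, differentiation of $l^2$ gives
$$\frac{\dot l}{l}=h(n)\equiv g(\nabla_nU,n),\qquad \frac{\ddot l}{l}=\Pi(n)\equiv|\nabla_nU|^2-h(n)^2-g(R(n,U)U,n).$$
Here $h(n)$ is the Hubble rate in the direction $n$. Our assumption is that, for some constant $H>0$,
$$\ddot l\le H\,\dot l,\qquad\text{that is,}\qquad \Pi(n)\le H\,h(n),\tag{9}$$
in all directions and throughout $P$.

In FLRW models, (9) reads $\ddot a\le H\dot a$. Flat $\Lambda$CDM satisfies it at all times with $H=\sqrt{\Lambda/3}$, because $\ddot a/a\le H^2$ and $\dot a/a\ge H$. More generally, (9) holds for some $H$ whenever $h$ has a positive lower bound and $\Pi$ has an upper bound.

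Along a first ray from one of the galaxies, write $L=\omega(U+n)$. Then $U'=\omega\nabla_nU$, and differentiating $\omega=-g(L,U)$ yields
$$\frac{\mathrm d}{\mathrm d\lambda}\frac1\omega=h(n).\tag{10}$$
Choose the field $J=(\omega_e/\omega)\,U$, which satisfies (3). For this choice,
$$J'=\omega_e\,[h(n)\,U+\nabla_nU],\qquad g(R(J,L)L,J)=\omega_e^2\,g(R(n,U)U,n).$$
Therefore $F=\omega_e^2\,\Pi(n)$. The acceleration terms in (4) vanish, so (9) and (10) give
$$Q[J]\le\frac{H\omega_e^2}{\omega_o}\int_0^1h\,\mathrm d\lambda=\frac{H\omega_e^2}{\omega_o}\left(\frac1{\omega_o}-\frac1{\omega_e}\right)=Hk(k-1).\tag{11}$$

Where $f$ is smooth, (11) says that the redshift drift obeys $\mathrm dz/\mathrm dt\le Hz$. Exact drift formulae for general spacetimes are due to Korzyński & Kopiński (2018) and Heinesen (2021), and they involve the optical properties of the light bundle. Yoo, Kai & Nakao (2011) derived a negative drift from radial deceleration in spherical void models. The bound (11) needs no information about the bundle, and through (5) it remains valid at caustics.

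To integrate it, introduce
$$X=e^{-Hs},\qquad Y=e^{-Hf(s)}.$$
The parabola in (5) turns into a function $\tilde Y(X)$ that touches $Y(X)$ from below. At the point of contact,
$$\frac{\mathrm d\tilde Y}{\mathrm dX}=\frac{kY}{X},\qquad \frac{\mathrm d^2\tilde Y}{\mathrm dX^2}=\frac{Y}{HX^2}\,[Hk(k-1)-Q].$$
By (11), any $Q>Hk(k-1)$ is allowed. The support-function argument of section 3, applied to $-Y$, shows that **$Y$ is a convex function of $X$**.

As $s\to s_H$, we have $X\to X_H=e^{-Hs_H}$ and $Y\to0$. The slope of $\tilde Y$ is at least the left derivative of $Y$. By convexity, that derivative is at least the slope of the chord to $(X_H,0)$. Hence
$$\frac{kY}{X}\ge\frac{Y}{X-X_H},\qquad\text{or}\qquad k\ge\frac1{1-e^{-H\delta}} .$$

Here $\delta=\delta(q)$ is the remaining visible proper time of the galaxy through the emission event $q$. It tends to zero whenever $q$ tends to an event $p\in\partial P$. Indeed, after any small proper time $\tau>0$, the flow carries $p$ into the open set $I^+(p)$, which is disjoint from $P$. It does the same to all events near $p$, so these have $\delta\le\tau$.

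Finally, a source with peculiar rapidity $\vartheta$ relative to $U$ has a redshift factor at least $e^{-|\vartheta|}$ times that of the local galaxy. Along a smooth source, $\vartheta$ is bounded near the crossing. Together with (2), this proves the following.

**Result 2.** *If the Hubble flow satisfies (9), then along every first ray from a galaxy at any event of $W$,*
$$1+z\ \ge\ \frac1{1-e^{-H\delta}},\qquad 1-v_R\ \le\ \frac{2\,(1-e^{-H\delta})^2}{1+(1-e^{-H\delta})^2}\ \le\ 2H^2\delta^2.\tag{12}$$
*In particular, $v_R\to1$ as the emission event approaches the horizon in any manner. The limit also holds for every smooth source crossing the horizon, whatever its peculiar motion.*

The redshift bound and the first velocity bound are sharp. In de Sitter space, with $a=e^{Ht}$, light from comoving distance $x$ satisfies $e^{-Hs}-e^{-Hf(s)}=Hx$. Then $Y=X-X_H$ is linear and the motion is purely radial, so both bounds are equalities at every event.

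Read in the other direction, (12) says that a galaxy seen at redshift $z>0$ will show us at least
$$\delta\ge H^{-1}\ln(1+1/z)$$
more of its history. Loeb (2002) calculated such visibility limits for $\Lambda$CDM. The present bound requires no homogeneity.

## 6. Realising velocity histories

One might hope that free fall and the usual energy conditions could replace (9). To see that they cannot, we place the observer at the centre of a small, time-dependent gravitational well. The profile is suggested by the static star clusters of Bisnovatyi-Kogan & Zel'dovich (1969), in which an inverse-square density produces an arbitrarily large central redshift. The task is to give the well an arbitrary time dependence and to join it exactly to an expanding universe, while preserving the energy conditions. Throughout, these conditions refer to the matter tensor $(G_{\mu\nu}+\Lambda g_{\mu\nu})/8\pi$.

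Start from a flat FLRW metric
$$a(\eta)^2(-\mathrm d\eta^2+\mathrm dx^2+x^2\mathrm d\Omega^2),$$
with conformal time $\eta$ in an open interval $I$, and with matter satisfying $\rho>|p|$. Choose any smooth functions $\phi(\eta)>0$ and $0<r(\eta)\le\frac12$. They will be the depth and the radius of the well. Let $\chi$ be a fixed smooth function of $x/r(\eta)$ with values in $[0,1]$, equal to 1 for $x\le r/2$ and to 0 for $x\ge r$. Define
$$\mathrm ds^2=a^2e^{2\beta}\left(-\mathrm d\eta^2+\mathrm dx^2+e^{-2\nu}x^2\,\mathrm d\Omega^2\right),\tag{13}$$
where
$$\beta=\varepsilon\chi\ln D,\qquad \nu=2\varepsilon\chi\,\frac{x^2}{D^2},\qquad D=\sqrt{x^2+d^2},\qquad d=e^{-\phi/\varepsilon}.$$
The appendix shows that there is a smooth function $0<\varepsilon(\eta)\le1$ for which (13) satisfies the dominant energy condition. If the background also has $\rho+3p>0$, the strong energy condition can be kept as well.

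The remaining properties can be read off from (13).

- The metric is unchanged for $x\ge r$. It is smooth at $x=0$, because $\beta$ and $\nu/x^2$ are smooth functions of $\eta$ and $x^2$.
- Since $0\le\nu\le2$, causal curves have bounded coordinate speed in $\mathbb R^3$. The slices of constant $\eta$ are therefore Cauchy surfaces.
- By symmetry, the centre $x=0$ is a geodesic. We take it as the observer. There $\beta=-\phi$, so $\mathrm dt=ae^{-\phi}\,\mathrm d\eta$.
- Causal curves satisfy $|\mathrm dx|\le\mathrm d\eta$, with equality only for radial light. The first ray from $(\eta,x)$ is thus unique and radial, and it arrives at conformal time $\eta+x$.

A galaxy at fixed $x=x_s$ outside the well is in free fall. The radial $(\eta,x)$ planes are totally geodesic, so its motion relative to the observer is purely radial. For light received at conformal time $\eta$,
$$k=e^{-\phi(\eta)}\,\frac{a(\eta)}{a(\eta-x_s)},\qquad v_R=\frac{k^2-1}{k^2+1}.\tag{14}$$

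**A modified $\Lambda$CDM universe.** For flat $\Lambda$CDM, the matter is dust and $I=(0,\eta_\infty)$ is finite. Take a sequence $\eta_j\uparrow\eta_\infty$, and surround its members by disjoint intervals of finite total cosmic time. Let $\phi=1$ outside these intervals, so that the observer's lifetime remains infinite. Choose $\phi(\eta_j)$ so large that $a(\eta_j)e^{-\phi(\eta_j)}\to0$.

The horizon is still $\eta+x=\eta_\infty$. For every galaxy outside the well that crosses it, (14) gives $v_R\to-1$ along the sequence $\eta_j$. By Result 1, we also have $\limsup v_R=1$. Being continuous, $v_R$ takes every value in $(-1,1)$ infinitely often.

**Arbitrary histories.** Now let $k(t)>0$ be any smooth function on $[0,\infty)$ with $\delta_0=\int_0^\infty\mathrm dt/k<\infty$. Take $\Lambda=0$, $I=(-\infty,0)$ and $x_s=2$. For $\eta\le-2$, set $a=a_*|\eta|^{-8}$, with $a_*$ fixed by $\int_{-3}^{-2}a\,\mathrm d\eta=\delta_0$. The equation
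$$\int_0^{t(\eta)}\frac{\mathrm dt'}{k(t')}=\int_{-3}^{\eta-2}a(\eta')\,\mathrm d\eta'$$
then defines a smooth increasing map $t(\eta)$ from $[-1,0)$ onto $[0,\infty)$, with
$$\frac{\mathrm dt}{\mathrm d\eta}=k(t(\eta))\,a(\eta-2).\tag{15}$$

We must continue $a$ to all of $I$ so that $a>\mathrm dt/\mathrm d\eta$ on $[-1,0)$. In terms of $\mu=a/a'$, with primes now denoting $\eta$-derivatives, the Friedmann equations give
$$8\pi\rho=\frac{3}{a^2\mu^2},\qquad \frac p\rho=\frac{2\mu'-1}{3}.$$
Thus $\mu>0$ and $-1<\mu'<0$ ensure accelerated expansion with $\rho>|p|$.

Put $\mu(\eta)=\int_\eta^0\psi$, where $\psi$ is smooth with values in $(0,1)$. Require $\psi=\frac18$ for $\eta\le-2$ and $\int_{-2}^0\psi=\frac14$. This reproduces the given $a$ for $\eta\le-2$. On $[-\frac32,0)$, we can take $\psi$, and hence $\mu$, below any prescribed positive continuous function, since the integral condition can be met on $[-2,-\frac32]$. Because
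$$\ln a(\eta)=\ln a(-2)+\int_{-2}^{\eta}\frac{\mathrm d\eta'}{\mu(\eta')},$$
this makes $a$ exceed any prescribed continuous function on $[-1,0)$, as required.

Finally, set $\phi=\ln[a/(\mathrm dt/\mathrm d\eta)]>0$ on $[-1,0)$, and extend it smoothly and positively to $I$. In the metric (13), $t(\eta)$ is the observer's proper time, and it tends to infinity. The galaxy at $x_s=2$ crosses the horizon $\eta+x=0$ at $\eta=-2$. By (14) and (15), its redshift factor is exactly $k(t)$. Conversely, (7) shows that $\int\mathrm dt/k$ is finite for every horizon crossing.

**Result 3.** *A smooth function $z:[0,\infty)\to(-1,\infty)$ is the first-ray redshift history of a source crossing an observer's event horizon, in some globally hyperbolic spacetime obeying the dominant energy condition, if and only if*
$$\int_0^\infty\frac{\mathrm dt}{1+z(t)}<\infty .$$
*Source and observer can be taken to fall freely, with purely radial relative motion, in a spacetime that is exactly FLRW outside an arbitrarily thin tube around the observer.*

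*Moreover, flat $\Lambda$CDM can be modified inside such a tube, preserving the dominant and strong energy conditions, so that $\liminf v_R=-1$ and $\limsup v_R=1$ for every horizon-crossing galaxy outside the tube.*

It follows that the integrability threshold in (8) is exact. If $K$ is smooth, positive and not integrable at $\delta=0$, then $k=\frac12K(\delta)$ defines a history of infinite duration with $\int\mathrm dt/k=\delta_0$. That history is realised, and it has $k<K(\delta)$ at all times.

## 7. Discussion

The light-speed limit of Pössel (2020) combines two statements that coincide in expanding FLRW models. The first is that light gains only a finite amount of ground on the observer. By Result 1, this holds at every horizon crossing seen by an observer of infinite lifetime in a globally hyperbolic spacetime. It applies equally to cosmological, black-hole and acceleration horizons.

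The second is that the relative velocity converges to the speed of light. This depends on the dynamics. Result 2 establishes it, with a sharp rate, under a condition on neighbouring galaxies. Result 3 shows that free fall and the dominant and strong energy conditions are not enough.

Condition (9) is sufficient for convergence, and I do not claim that it is necessary. The matter in section 6 is defined through Einstein's equations. It can be very dense near the observer and is not required to obey a particular equation of state. Whether vacuum or a specific matter model enforces convergence is not decided here.

For teaching, the results suggest stating the catch-up picture in terms of the total ground gained, as in (7). Even in a classical race, a pursuer who is always the faster of the two fails if the accumulated advantage never exceeds the head start. In that form, the picture needs no cosmological symmetry.

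## Appendix: Energy conditions for the modified metric

Put $\alpha=\ln a+\beta$ and $b=\alpha-\nu$. The metric (13) has the form $\hat g+\mathcal R^2\mathrm d\Omega^2$, with $\hat g=e^{2\alpha}(-\mathrm d\eta^2+\mathrm dx^2)$ and $\mathcal R=xe^b$. The standard expressions for its Einstein tensor are
$$G_{AB}=-\frac{2\hat\nabla_A\hat\nabla_B\mathcal R}{\mathcal R}+\hat g_{AB}\left[\frac{2\hat\Box\mathcal R}{\mathcal R}-\frac{1-|\hat\nabla\mathcal R|^2}{\mathcal R^2}\right],\qquad G^\theta{}_\theta=\frac{\hat\Box\mathcal R}{\mathcal R}+e^{-2\alpha}(\alpha_{xx}-\alpha_{\eta\eta}).$$
Let $S$ be the matrix of orthonormal components of $G+\Lambda g$, multiplied by $e^{2\alpha}$. With subscripts $x$ and $\eta$ denoting partial derivatives, its independent non-zero entries are
$$
\begin{aligned}
S_{00}&=\frac{e^{2\nu}-1}{x^2}-2b_{xx}+\frac{2\alpha_x-6b_x}{x}+2\alpha_xb_x-3b_x^2+2\alpha_\eta b_\eta+b_\eta^2-\Lambda e^{2\alpha},\\
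S_{11}&=-\frac{e^{2\nu}-1}{x^2}+\frac{2\alpha_x+2b_x}{x}+2\alpha_xb_x+b_x^2-2b_{\eta\eta}+2\alpha_\eta b_\eta-3b_\eta^2+\Lambda e^{2\alpha},\\
S_{22}=S_{33}&=\alpha_{xx}+b_{xx}+\frac{2b_x}{x}+b_x^2-\alpha_{\eta\eta}-b_{\eta\eta}-b_\eta^2+\Lambda e^{2\alpha},\\
S_{01}&=-2b_{\eta x}+2\nu_\eta\left(\frac1x+b_x\right)+2\alpha_xb_\eta .
\end{aligned}\tag{A1}
$$
For $\beta=\nu=0$, this reduces to $S^{(0)}=8\pi a^2\,\mathrm{diag}(\rho,p,p,p)$. It suffices to treat $x>0$, since the energy conditions extend to the centre by continuity.

**Choice of $\varepsilon$.** Write $\varepsilon=\Theta^8$, where $\Theta(\eta)$ is smooth and $0<\Theta\le1$, $|\Theta'|\le1$, $|\Theta''|\le1$. Such a $\Theta$ exists below any prescribed positive continuous function on $I$: take a locally finite sum of bump functions with sufficiently small coefficients. We require $\varepsilon\le\phi$, so that $d<\frac12$, and $D\le1$ inside the well.

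Below, $C$ denotes various positive continuous functions of $\eta$. They may depend on $a$, $\Lambda$, $\phi$, $r$ and the cutoff, but not on $\Theta$ or $x$. We have
$$|\varepsilon'|\le8\varepsilon^{7/8},\qquad|\varepsilon''|\le64\varepsilon^{3/4},\qquad |d'|+|d''|\le C\varepsilon^{-4}e^{-\phi/\varepsilon}\le C\varepsilon,\tag{A2}$$
where the last step uses $e^{-\phi/\varepsilon}\le5!\,(\varepsilon/\phi)^5$.

**The inner region, $x<r/2$.** Here $\chi=1$. With $Z=\varepsilon/D^2$ and $w=d^2/D^2\in[0,1]$,
$$\frac{\beta_x}{x}=Z,\quad\beta_{xx}=(2w-1)Z,\quad\frac{\nu}{x^2}=2Z,\quad\frac{\nu_x}{x}=4wZ,\quad\nu_{xx}=(16w^2-12w)Z .$$
Collecting the terms of (A1) that are linear in these five quantities, we obtain
$$S=S^{(0)}+Z\,S^{(1)}(w)+E,$$
where $E$ is the remainder and
$$S^{(1)}(w)=\mathrm{diag}\left(2-4w+32w^2,\ -8w,\ 8w-16w^2,\ 8w-16w^2\right).$$
Writing $S^{(1)}=\mathrm{diag}(\rho_1,p_r,p_\perp,p_\perp)$, we find for $0\le w\le1$
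$$
\begin{aligned}
\rho_1+p_r&=2-12w+32w^2\ge\tfrac78, &\qquad \rho_1-p_r&=2+4w+32w^2,\\
\rho_1-p_\perp&=2-12w+48w^2\ge\tfrac54, &\qquad \rho_1+p_\perp&=2+4w+16w^2,
\end{aligned}
$$
and $\rho_1+p_r+2p_\perp=2+4w$. So $S^{(1)}$ satisfies the dominant and strong energy conditions strictly, uniformly in $w$.

To estimate $E$, regard $\ln D$ and $y=x^2/D^2$ as functions of $(x,d)$. Their derivatives of order $j=1,2$ are $O(D^{-j})$. In addition,
$$|\ln D|\le\frac1D,\qquad \frac yx\le\frac1D,\qquad \frac{|\partial_dy|}{x}\le\frac1{D^2}.$$
The chain rule and (A2) then give
$$|\beta|+|\beta_x|+|\beta_\eta|+|\nu_x|+|\nu_\eta|\le\frac{C\varepsilon^{7/8}}{D}=C\varepsilon^{3/8}Z^{1/2},\tag{A3}$$
$$|\beta_{\eta\eta}|+|\nu_{\eta\eta}|+|\beta_{\eta x}|+|\nu_{\eta x}|+\frac{|\nu_\eta|}{x}+\frac{e^{2\nu}-1-2\nu}{x^2}\le C\left(\frac{\varepsilon^{3/4}}{D}+\frac{\varepsilon^2}{D^2}\right)\le C\varepsilon^{1/4}(1+Z).\tag{A4}$$
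Up to numerical factors, each term of $E$ is one of the following:

- a term bounded in (A4);
- a product of two first derivatives bounded in (A3);
- one such derivative multiplied by $a'/a$;
- the term $\Lambda a^2(e^{2\beta}-1)$, whose size is at most $C|\beta|$ because $\beta\le0$.

Hence
$$\|E\|\le C\varepsilon^{1/4}(1+Z).\tag{A5}$$

**The outer region, $r/2\le x\le r$.** Here $1/x$, $1/D$ and the first two derivatives of $\chi$ are bounded by $C$. By (A2), $\beta$, $\nu$ and their derivatives up to second order are bounded by $C\varepsilon^{3/4}$. Therefore
$$\|S-S^{(0)}\|\le C\varepsilon^{3/4}.\tag{A6}$$

**Conclusion.** The symmetric matrices satisfying the dominant energy condition form a convex cone. Its interior contains $S^{(0)}(\eta)$ and the compact family $S^{(1)}(w)$. If $\rho+3p>0$, the same is true of the cone defined by both energy conditions. Choose a continuous $m(\eta)>0$ such that the closed balls of radius $m$ about all these matrices lie in the relevant cone. Then choose $\Theta$ so small that $C\varepsilon^{1/4}\le m$, for the functions $C$ in both (A5) and (A6).

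In the outer region, $S$ lies in the cone by (A6). In the inner region,
$$S=\left(S^{(0)}+\frac{E}{1+Z}\right)+Z\left(S^{(1)}+\frac{E}{1+Z}\right),$$
and both brackets lie in the cone by (A5). Outside the well, $S=S^{(0)}$. The energy conditions therefore hold everywhere.
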